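\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Log}{\operatorname{Log}}

\newtheorem{them}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Inflection points of patchworked curves by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Patchworking, Inflection points, Tropical curves, Real algebraic curves}

\begin{abstract}
We give a short proof of the theorem of Brugall\'e and L\'opez de Medrano that generic primitive patchworking yields real plane curves of degree $d$ with $d(d-2)$ real inflection points. The proof also recovers their description of the tropical limits of all complex and real inflection points. It uses no tropical modification and no tropical intersection theory. We exhibit the inflection points by rescaling the coordinates, and B\'ezout's Theorem shows that none is missing.
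\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\CC P^2$ be a non-singular curve of degree $d\ge2$. A point at which $X$ meets its tangent line with order $n+2\ge3$ is an \textbf{inflection point} of multiplicity $n$. These points form the intersection of $X$ with its Hessian curve, so by B\'ezout's Theorem their multiplicities add up to $3d(d-2)$. If $P(z,w)=0$ is any local equation of $X$ in affine coordinates, they are also the zeros on $X$, with the same multiplicities, of
$$H_P=P_{zz}P_w^2-2P_{zw}P_zP_w+P_{ww}P_z^2 .$$
Indeed, $d^2w/dz^2=-H_P/P_w^3$ along $X$. Over the real numbers there is a classical restriction.

\begin{thm}[Klein \cite{Kle}, see also \cite{Sch}, \cite{Vi88}]\label{klein}
The real inflection points of a non-singular real plane curve of degree $d\ge2$ have total multiplicity at most $d(d-2)$.
\end{thm}

Brugall\'e and L\'opez de Medrano discovered that the curves obtained by Viro's patchworking \cite{Vi84} from a generic non-singular tropical curve attain this bound. Let $T_d$ be the convex hull of $(0,0)$, $(d,0)$ and $(0,d)$.

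\begin{them}[{\cite[Theorem 1]{BL}}]\label{intro}
Let $\max_{i,j}(a_{ij}+ix+jy)$ define a non-singular tropical curve $C$ with Newton polygon $T_d$, $d\ge2$. Assume that the three edges at any vertex dual to a translate of $T_1$ have different lengths. Then for any non-zero real numbers $\alpha_{ij}$ and all small $t>0$, the curve $\sum\alpha_{ij}t^{-a_{ij}}z^iw^j=0$ has exactly $d(d-2)$ inflection points in $\RR P^2$.
\end{them}

The purpose of this note is to give a simpler proof. We also obtain the two finer results \cite[Theorems 5.6 and 5.7]{BL}, which distribute the complex and the real inflection points along $C$. They are Theorems \ref{main} and \ref{real} below, and Remark \ref{puiseux} gives their form over the field of Puiseux series.

The only earlier proof we know is the original one. It first restricts the position of the inflection points, by classifying the possible tropical tangent lines and making a tropical modification along each type. It then finds the multiplicities from Bernstein's Theorem and a modification of the Hessian curve. The real count relies on the fact that any two regular primitive triangulations of $T_d$ are joined by flips.

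We need none of these steps, because we only prove that inflection points \emph{exist} at certain places. Once $3d(d-2)$ of them are found, there is no room for others. The point that makes existence easy is to divide $P$ by a suitable monomial \emph{before} forming $H_P$. Near a horizontal edge of $C$ one then has $P\approx1+w$. The second derivatives annihilate these two terms, and the leading part of $H_P$ on the curve is a binomial $A+Bz^{-3}$, which can be read off with no cancellation. The flips are replaced by summing one odd function over the edges of $C$ (Lemma \ref{median}).

The inflection components and their multiplicities are taken from \cite{BL}, as is the passage from complex to real points by parity and Theorem \ref{klein}. Rescaling at a vertex is the basic device of patchworking. Mikhalkin and Renaudineau \cite{MR} solved the analogous problem for logarithmic inflection points. The work closest to ours in method is that of Lang and Renaudineau \cite{LR}, who find the asymptotics of those points from the initial forms of two equations. Lemma \ref{vertex} is the classical count of the zeros of a Wronskian. A general tropical theory of such counts is due to Amini, Gierczak and Richman \cite{AGR}.

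\section{Conventions}

All limits are taken as $t\to0^+$. Zeros and inflection points are counted with multiplicity. We use the following consequence of the implicit function theorem and Hurwitz's Theorem, and call it \textbf{persistence}. Let $F_t\to F$ and $G_t\to G$ be holomorphic functions converging locally uniformly on an open subset of $\CC^2$. Suppose that $F(q)=0$, that $dF(q)\ne0$, and that $G$ vanishes at $q$ to finite order $n$ along $F=0$. Then for small $t$, the system $F_t=G_t=0$ has $n$ solutions which tend to $q$.

The tropical projective plane $\TT P^2$ is the usual compactification of $\RR^2$ into a triangle. We denote by $\Log_t:\CC P^2\to\TT P^2$ the continuous extension of $(z,w)\mapsto(\log_{1/t}|z|,\log_{1/t}|w|)$.

\section{Tropical curves and their realizations}

\subsection{Vertices and edges}
We refer to \cite{BIMS} for the basic notions. From now on $C$ is the corner locus of $\max(a_{ij}+ix+jy)$, has Newton polygon $T_d$ with $d\ge2$, and is \textbf{non-singular}. This means that its dual subdivision consists of $d^2$ lattice triangles of area $1/2$.

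The \textbf{directions} at a vertex $v$ are the three primitive integer vectors pointing from $v$ along its edges. Their sum is zero, and any two of them form a basis of $\ZZ^2$. Distances along an edge are measured in units of its primitive vector. We write $l(e)$ for the length of an edge $e$, with $l(e)=\infty$ if $e$ is unbounded.

We call the directions $(-1,0)$, $(0,-1)$, $(1,1)$ \textbf{positive}, and their opposites \textbf{negative}. Let $\sigma_v^+$ and $\sigma_v^-$ be the numbers of positive and negative directions at $v$. The vertex $v$ is \textbf{positive} if $\sigma_v^+=3$, that is, if it is dual to a translate of $T_1$. It is \textbf{negative} if $\sigma_v^-=3$, and \textbf{ordinary} otherwise. Since the directions sum to zero, $\sigma_v^\pm\le1$ at an ordinary vertex.

An edge is \textbf{special} if it has a positive direction at one of its vertices, which we call its \textbf{origin}. All unbounded edges are special, and there are $d$ of them in each positive direction. These notions are invariant under permutations of the homogeneous coordinates, which act transitively on the positive directions.

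\begin{lemma}\label{median}
Put $\varepsilon_v=1$, $-1$ or $0$ according as $v$ is positive, negative or ordinary. Then $\sum_v\varepsilon_v=d$.
\end{lemma}
\begin{proof}
Let $M(x,y)$ be the median of the three numbers $0,x,y$. We claim that the sum of $M$ over the directions at $v$ is $\varepsilon_v$. This is clear if $v$ is positive or negative.

An ordinary vertex has a direction $u$ at which the linear forms $0,x,y$ take distinct values. Let $L$ be the form with the middle value, and write the other two as $L+A$ and $L+B$. Then $(A,B)$ is a coordinate system on $\ZZ^2$, we have $A(u)B(u)<0$, and $M=L$ wherever $AB\le0$. Any other direction $u'$ at $v$ satisfies $A(u')B(u')\le0$, since otherwise $|A(u)B(u')-A(u')B(u)|\ge2$. So $M=L$ on all three directions, and the claim follows.

Now sum over $v$. As $M$ is odd, the bounded edges cancel. The unbounded ones contribute $d(0+0+1)$.
\end{proof}

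\subsection{Realizations}
A \textbf{realization} of $C$ is a family of curves $X(t)\subset\CC P^2$ of degree $d$, with affine equations
$$P=\sum_{(i,j)\in T_d\cap\ZZ^2}t^{-a_{ij}}\bigl(\alpha_{ij}+o(1)\bigr)z^iw^j,\qquad\alpha_{ij}\in\CC^*.$$
It is \textbf{real} if the coefficients of $P$ are real.

It is well known that $X(t)$ is non-singular for small $t$. Indeed, suppose that $q_t$ is a sequence of singular points, with $\Log_t(q_t)\to p$. Evaluate at $q_t$ the terms of the homogenized polynomial, indexed by their exponents $n\in\ZZ^3$, and divide by the largest one. Along a subsequence the quotients have limits $c_n$, not all zero, and singularity gives $\sum c_nn=0$. But $c_n\ne0$ only for the vertices of the cell dual to $p$, and these are linearly independent in $\ZZ^3$.

\subsection{Normal form at a vertex}\label{normal}
Fix a vertex $v$. Divide $P$ by one of the three terms which dominate at $v$, and rescale $z$ and $w$ so that the other two get coefficient $1$. This does not affect inflection points. Up to $o(1)$, it changes $\Log_t$ by the translation taking $v$ to $(0,0)$. We obtain a Laurent polynomial
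$$P=f+\sum t^{\nu_{ij}}\bigl(\beta_{ij}+o(1)\bigr)z^iw^j,\qquad\nu_{ij}>0,\quad\beta_{ij}\ne0,$$
where $f$ is a trinomial and the sum runs over the remaining exponents.

If $v$ is the origin of a special edge $e$, we first permute the homogeneous coordinates so that $e$ has direction $(-1,0)$. We can then take
$$f=1+w+zw^k,$$
and $k=0$ if and only if $v$ is positive. If $e$ is unbounded, no negative power of $z$ occurs, and $P$ is an equation of $X(t)$ on $\CC\times\CC^*$. If $e$ is bounded, its other vertex is $(-l(e),0)$. The tropical monomial of exponent $(i,j)$ has value $-\nu_{ij}-i\,l(e)$ there. The maximal value is $0$, and it is attained exactly by $(0,0)$, $(0,1)$ and one exponent $(-1,m)$. Hence
\begin{equation}\label{convex}
\nu_{ij}\ge|i|\,l(e)\quad\text{for }i<0,\qquad\text{with equality exactly for }(i,j)=(-1,m).
\end{equation}

\section{Tropical limits of inflection points}

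\subsection{Location and multiplicities}
If $v$ is positive, let $\lambda_v$ be the smallest length of an edge at $v$. It is finite since $d\ge2$, and we say that $v$ is \textbf{tied} if at least two of its edges have this length. If $v$ is not positive, put $\lambda_v=0$; such a vertex is never called tied. For a special edge $e$ with origin $v$, let $p_e$ be the point of $e$ at distance
$$\frac{l(e)-\lambda_v}{3}$$
from $v$. When $e$ is unbounded, $p_e$ is its end in $\TT P^2$.

\begin{defi}\label{components}
The inflection components $\E$ attached to a vertex $v$, and their multiplicities $\mu_\E$, are the following:
\begin{itemize}
\item[(a)] if $v$ is not positive, the point $v$, with $\mu_\E=3-2\sigma_v^+-\sigma_v^-$;
\item[(b)] if $v$ is not tied, the point $p_e$ for each special edge $e$ with origin $v$ and $\lambda_v<l(e)<\infty$, with $\mu_\E=3$;
\item[(c)] if $v$ is tied, the segment $[v,p_e]$ where $e$ is a longest edge at $v$, with $\mu_\E=6$ if $e$ is bounded and $\mu_\E=3$ otherwise.
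\end{itemize}
\end{defi}

These are pairwise disjoint compact subsets of $\TT P^2$. Apart from some vertices of multiplicity $0$, they are the components of \cite[Sections 5.2 and 5.3]{BL}, with the same multiplicities.

\begin{prop}\label{count}
The multiplicities add up to $3d(d-2)$. If none of them is $6$, then exactly $d(d-2)$ of them are odd.
\end{prop}
\begin{proof}
Let $B_v$ be the number of bounded special edges with origin $v$, and let $B=\sum B_v$. Such an edge has a positive direction at one end and a negative one at the other. So $\sum\sigma_v^-=B$ and $\sum\sigma_v^+=B+3d$.

The components attached to $v$ have total multiplicity $3-2\sigma_v^+-\sigma_v^-+3B_v$. This includes the case of a positive vertex, where both numbers equal $3(B_v-1)$. The sum over the $d^2$ vertices is
$$3d^2-2(B+3d)-B+3B=3d(d-2).$$

If no multiplicity is $6$, the number of odd components attached to $v$ is $B_v-1$, $B_v$ or $B_v+1-\sigma_v^-$, according as $v$ is positive, negative or ordinary. In each case it equals $B_v+1-\sigma_v^--2\varepsilon_v$. By Lemma \ref{median}, the sum is $d^2-2d$.
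\end{proof}

Choose arbitrary pairwise disjoint neighborhoods $U_\E\subset\TT P^2$ of the inflection components. The next statement needs no hypothesis on the lengths.

\begin{thm}\label{main}
Let $X(t)$ be a realization of $C$. For small $t$, each set $\Log_t^{-1}(U_\E)$ contains exactly $\mu_\E$ inflection points of $X(t)$, and $X(t)$ has no other inflection point.
\end{thm}

The proof is given in Section \ref{proof}.

\subsection{Application to real curves}

\begin{thm}\label{real}
Assume that each positive vertex with three bounded edges has a unique shortest edge, and let $X(t)$ be a real realization of $C$. For small $t$, the curve $X(t)$ has exactly $d(d-2)$ real inflection points. There is one in $\Log_t^{-1}(U_\E)$ if $\mu_\E$ is odd, and none if $\mu_\E$ is even.
\end{thm}
\begin{proof}
The set $\Log_t^{-1}(U_\E)$ is invariant under complex conjugation. By Theorem \ref{main}, it therefore contains a real inflection point whenever $\mu_\E$ is odd. The hypothesis says that no multiplicity is $6$, so Proposition \ref{count} gives $d(d-2)$ distinct real inflection points. By Theorem \ref{klein}, they are simple and there are no others.
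\end{proof}

Theorem \ref{intro} is a special case of Theorem \ref{real}.

\begin{rem}\label{puiseux}
In \cite{BL} these two theorems are stated for a curve $X$ over the algebraically closed field $\KK$ of locally convergent generalized Puiseux series. That form follows at once. Evaluating the coefficients of $X$ at $t$ gives a realization $X(t)$. The resultant of the equation of $X$, its Hessian and an indeterminate linear form $\ell$ is a constant times $\prod\ell(q)$, where $q$ runs over the inflection points of $X$. Evaluating this identity at $t$ shows that the $q(t)$ are the inflection points of $X(t)$. Finally, $\Log_t(q(t))$ tends to the tropicalization of $q$, and for small $t$ the point $q(t)$ is real if and only if $q$ is. As the $U_\E$ are arbitrary, exactly $\mu_\E$ inflection points of $X$ tropicalize into $\E$, and Theorem \ref{real} counts the real ones.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proof}

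By B\'ezout's Theorem and Proposition \ref{count}, it is enough to find, for each $\E$, \emph{at least} $\mu_\E$ inflection points whose images under $\Log_t$ approach $\E$. We say that such points \textbf{tend to} $\E$. We fix a vertex $v$, put $P$ in normal form at $v$, and write $\lambda=\lambda_v$.

\subsection{Vertices}
We first compute the coefficientwise limit
$$h=\lim t^{-\lambda}H_P$$
and its zeros on the curve $Y=\{f=0\}\subset(\CC^*)^2$. By persistence, an isolated zero of order $n$ gives $n$ inflection points tending to $v$. The first lemma thus settles the components of type (a).

\begin{lemma}\label{vertex}
If $v$ is not positive, then $h=H_f$, and $h$ has exactly $3-2\sigma_v^+-\sigma_v^-$ zeros on $Y$.
\end{lemma}
\begin{proof}
We have $h=H_f$ because $\lambda=0$ and $P\to f$. A monomial change of coordinates takes $Y$ to the line $1+z+w=0$. So $Y$ is a sphere with one puncture for each direction $(a,b)$ at $v$, and there $z$ and $w$ have orders $-a$ and $-b$. The zeros of $h$ on $Y$ are the inflection points of $Y$. They are therefore the zeros of the cubic differential
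$$\omega=\frac{z'w''-w'z''}{zw}\,d\zeta^3,$$
where derivatives are taken in any local coordinate $\zeta$. The fraction is the Wronskian of the three homogeneous coordinates divided by their product. So permuting and rescaling these coordinates changes $\omega$ at most by a sign. Let us find its order at the punctures.
\begin{itemize}
\item If $(a,b)$ is neither positive nor negative, the leading term of $\omega$ is $ab(a-b)\zeta^{-3}d\zeta^3$. The pole is triple.
\item If $(a,b)$ is positive, we may take $f=1+w+zw^k$ with $k\ne0$, and $\zeta=z$. Then $w=-1-(-1)^k\zeta-k\zeta^2+\cdots$ and $\omega=w''d\zeta^3/(\zeta w)$. The pole is simple.
\item If $(a,b)$ is negative, we may take $f=1+w+z^{-1}w^k$ and $\zeta=1/z$. Then $w$ has the same expansion, and $\omega=-(2w'+\zeta w'')d\zeta^3/(\zeta^2w)$. The pole is double.
\end{itemize}
Hence $\omega$ has $9-2\sigma_v^+-\sigma_v^-$ poles. A non-zero cubic differential on the sphere has six more poles than zeros.
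\end{proof}

\begin{lemma}\label{positive}
Let $v$ be positive, so that $f=1+z+w$. Let $l_0,l_1,l_2$ be the lengths of its edges with directions $(1,1)$, $(-1,0)$, $(0,-1)$. Then the limit $h$ exists, and
$$h(z,-1-z)=b_0+\frac{b_1}{z^3}+\frac{b_2}{(1+z)^3},$$
where $b_\rho\ne0$ if and only if $l_\rho=\lambda$.
\end{lemma}
\begin{proof}
Give the monomial $z^iw^j$ the homogeneous exponents $(n_0,n_1,n_2)=(1-i-j,i,j)$. Each monomial of $P-f$ has some $n_\rho<0$. For any such $\rho$, inequality \eqref{convex} and symmetry give $\nu_{ij}\ge|n_\rho|\,l_\rho\ge\lambda$. So $t^{-\lambda}(P-f)$ has a limit $S$. Since $f_z=f_w=1$, we get $h=S_{zz}-2S_{zw}+S_{ww}$. Thus $h(z,-1-z)$ is the second derivative of $S(z,-1-z)$.

If $l_\rho>\lambda$, no monomial of $S$ has $n_\rho<0$. If $l_\rho=\lambda$, the equality case of \eqref{convex} shows that exactly one has, and that it has $n_\rho=-1$. The function $z^i(-1-z)^j$ has order $n_1$ at $0$, order $n_2$ at $-1$, and grows like $z^{1-n_0}$ at infinity. The partial fraction expansion is therefore
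$$S(z,-1-z)=\frac12\Bigl(b_0z^2+\frac{b_1}{z}+\frac{b_2}{1+z}\Bigr)+\text{an affine function of }z,$$
with $b_\rho\ne0$ exactly when $l_\rho=\lambda$. It remains to differentiate twice.
\end{proof}

\subsection{Edges}
Let $e$ be a special edge with origin $v$ and length $l$, where $\lambda<l<\infty$. We normalize as in Section \ref{normal}, so that $f=1+w+zw^k$. Put $s=(l-\lambda)/3$ and $\beta=\beta_{-1,m}$. Then $p_e=(-s,0)$.

\begin{lemma}\label{edge}
The Laurent polynomial $h$ contains no negative power of $z$. For each fixed $\delta>0$, we have
\begin{equation}\label{key}
P=f+o(1),\qquad t^{-\lambda}H_P=h+2\beta w^mf_w^2\,\Bigl(\frac{t^s}{z}\Bigr)^3+o(1),
\end{equation}
uniformly on the region $\delta t^s\le|z|\le\frac14$, $|w+1|\le\frac12$. If $h(0,-1)\ne0$, then three inflection points tend to $p_e$.
\end{lemma}
\begin{proof}
Write $P=Q+N$, where $N$ collects the terms with $i<0$. By \eqref{convex} the coefficients of $N$ are $o(t^\lambda)$, so $Q\to f$ and $t^{-\lambda}H_Q\to h$ coefficientwise. Neither $Q$ nor $H_Q$ contains a negative power of $z$. Hence $h$ contains none, and both convergences are uniform on the region, together with all derivatives.

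Differentiate a term of $N$ any fixed number of times in $w$, and $r\le2$ times in $z$. On the region, the result is $O(t^{\nu_{ij}-(|i|+r)s})$. Since $0<s<l$, inequality \eqref{convex} gives
$$\nu_{ij}-(|i|+r)s\ \ge\ |i|(l-s)-rs\ \ge\ l-3s\ =\ \lambda,$$
with equality throughout only for $(i,j)=(-1,m)$ and $r=2$. So $N$ and its derivatives of order at most two are $o(t^\lambda)$, with the single exception of
$$N_{zz}=t^\lambda\bigl(2\beta w^m(t^s/z)^3+o(1)\bigr)=O(t^\lambda).$$
It follows that $H_P=H_Q+N_{zz}f_w^2+o(t^\lambda)$, which proves \eqref{key}.

Now put $z=t^su$. By \eqref{key}, the system $P=t^{-\lambda}H_P=0$ converges, locally uniformly for $u\in\CC^*$ and $|w+1|<\frac12$, to
$$1+w=0,\qquad h(0,w)+2\beta w^mu^{-3}=0.$$
If $h(0,-1)\ne0$, this system has three simple solutions, and they persist.
\end{proof}

This settles the components of type (b). Indeed, if $v$ is not positive, then $h(0,-1)=H_f(0,-1)=2k\ne0$. If $v$ is positive and not tied, then $b_1=0$ and exactly one of $b_0,b_2$ is non-zero, so $h(0,-1)=b_0+b_2\ne0$.

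\subsection{Tied vertices}
Only the components of type (c) are left. They do not occur in Theorem \ref{intro}, whose proof is already complete.

\begin{lemma}\label{tied}
If $v$ is tied and $e$ is a longest edge at $v$, then at least $\mu_\E$ inflection points tend to $\E=[v,p_e]$.
\end{lemma}
\begin{proof}
We may assume that $e$ has direction $(-1,0)$, so that $b_0b_2\ne0$. Put $\varphi(z)=h(z,-1-z)$. If $l(e)=\lambda$, then $\varphi$ has triple poles at $0$ and $-1$, and $\varphi(\infty)\ne0$. So it has six zeros on $Y$, and six inflection points tend to $v$.

Suppose now that $l(e)>\lambda$. Then $\varphi=b_0+b_2(1+z)^{-3}$ has three simple zeros in $\CC\setminus\{-1\}$.

\vspace{1ex}
\textbf{Case 1: $e$ is unbounded.} No negative power of $z$ occurs in $P$, so $P\to f$ and $t^{-\lambda}H_P\to h$ locally uniformly on $\CC\times\CC^*$. All three zeros persist. They give inflection points with $z$ and $w^{\pm1}$ bounded, and such points tend to $\E$.

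\vspace{1ex}
\textbf{Case 2: $e$ is bounded and $\varphi(0)\ne0$.} The three zeros lie on $Y$ and give three inflection points tending to $v$. Lemma \ref{edge} gives three others tending to $p_e$.

\vspace{1ex}
\textbf{Case 3: $e$ is bounded and $\varphi(0)=0$.} The zeros of $\varphi$ are the solutions of $(1+z)^3=1$. Two of them have modulus $\sqrt3$, and give two inflection points tending to $v$. We find four more over the annulus $t^s\le|z|\le\frac14$.

By \eqref{key} and Rouch\'e's Theorem, for each $z$ in this annulus $P$ has a single root $w=g(z)$ with $|w+1|<\frac12$. The function $g$ is holomorphic, and $g(z)=-1-z+o(1)$. Hence, uniformly on the annulus,
$$t^{-\lambda}H_P(z,g(z))=\varphi(z)+2\beta(-1-z)^m(t^s/z)^3+o(1).$$
On the outer circle this is $\varphi(z)+o(1)$, which has winding number $1$. On the inner circle it is $\pm2\beta(t^s/z)^3+o(1)$, which has winding number $-3$. By the argument principle there are four zeros in the annulus, and the corresponding inflection points tend to $[v,p_e]$.
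\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Examples}

\begin{exa}
The simplest model for Lemma \ref{edge} is $P=1+w+zw+t^lz^{-1}$. Here $w=-t^l/z-(1-t^l)/(1+z)$, so $w''$ vanishes exactly when
$$\Bigl(\frac z{1+z}\Bigr)^3=-\frac{t^l}{1-t^l}.$$
The three solutions satisfy $|z|\sim t^{l/3}$, and one of them is real.
\end{exa}

\begin{exa}
Suppose that every edge of $C$ is special and that no vertex is tied. There is then no ordinary vertex, and the negative vertices have multiplicity $0$. Among the positive vertices, three have one bounded edge, $3(d-2)$ have two, and $(d-2)(d-3)/2$ have three. In a real realization, each bounded edge carries one real inflection point unless it is the shortest at its origin. The total is $3(d-2)+(d-2)(d-3)=d(d-2)$.
\end{exa}

\begin{thebibliography}{BIMS}

\bibitem[AGR]{AGR} O. Amini, L. Gierczak and H. Richman, \emph{Tropical Weierstrass points and Weierstrass weights}, arXiv:2303.07729.

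\bibitem[BIMS]{BIMS} E. Brugall\'e, I. Itenberg, G. Mikhalkin and K. Shaw, \emph{Brief introduction to tropical geometry}, Proceedings of the G\"okova Geometry-Topology Conference 2014, 1--75.

\bibitem[BL]{BL} E. Brugall\'e and L. L\'opez de Medrano, \emph{Inflection points of real and tropical plane curves}, J. Singul. 4 (2012), 74--103; arXiv:1102.2478.

\bibitem[Kle]{Kle} F. Klein, \emph{Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve}, Math. Ann. 10 (1876), 199--209.

\bibitem[LR]{LR} L. Lang and A. Renaudineau, \emph{Patchworking the Log-critical locus of planar curves}, arXiv:2103.02576.

\bibitem[MR]{MR} G. Mikhalkin and A. Renaudineau, \emph{Tropical limit of log-inflection points for planar curves}, arXiv:1612.04083.

\bibitem[Sch]{Sch} F. Schuh, \emph{An equation of reality for real and imaginary plane curves with higher singularities}, Proc. Roy. Acad. Amsterdam 6 (1903--1904), 764--773.

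\bibitem[Vi84]{Vi84} O. Viro, \emph{Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7}, Lecture Notes in Math. 1060, Springer, 1984, 187--200.

\bibitem[Vi88]{Vi88} O. Viro, \emph{Some integral calculus based on Euler characteristic}, Lecture Notes in Math. 1346, Springer, 1988, 127--138.

\end{thebibliography}

\end{document}
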